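\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\bv}{\mathbf v}
\newcommand{\bb}{\mathbf b}
\newcommand{\bA}{\mathbf A}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bw}{\mathbf w}

\begin{document}

\title{Lorentz violating gravity and pulsars:\\ the case of an arbitrary equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Pulsar tests of Einstein-aether and khronometric gravity rely on the sensitivity $\sigma$ of a neutron star, which in strong fields has been computed only for particular stellar models. I prove that $c_aF(C)\le\sigma<c_a$ for every static fluid star with no light ring and non-increasing mean density. Here $c_a$ is the acceleration coupling of the aether and $F$ is an elementary function of the compactness $C$. The result is of first order in $c_a$, is exact in $C$, and covers all the allowed values of the other couplings. It turns the timing of PSR J0337+1715 into a limit on Lorentz violation that needs an upper bound on the stellar radius but no equation of state. I also compute the second sensitivity $\sigma'$, as a quadrature at any compactness and in closed form for weak fields, where it lies between $-5\sigma$ and $-4\sigma$.
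\end{abstract}

\section{Introduction}

If gravity singles out a local time direction $u^\mu$, the mass of a self-gravitating body depends on its Lorentz factor $\gamma$ relative to that direction,
\begin{equation}\label{eq:mass}
S_{\rm pp}=-\int ds\,\tilde m(\gamma),\qquad
\tilde m(\gamma)=M\left[1+\sigma(1-\gamma)+\tfrac12\sigma'(1-\gamma)^2+\dots\right].
\end{equation}
The sensitivities $\sigma$ and $\sigma'$ both enter the first post-Newtonian (PN) equations of motion \cite{Foster,Will}. They connect pulsar data to the couplings of Lorentz violating (LV) theories, such as Einstein-aether theory \cite{JM} and the khronometric limit of Ho\v rava gravity \cite{Horava,BPS}.

Foster found $\sigma$ for weak fields \cite{Foster}. Numerical results for several equations of state \cite{Yagi} led to the pulsar constraints summarized by Blas \cite{Blas}. After GW170817, Barausse showed that the khronometric sensitivity vanishes when only the expansion coupling is kept \cite{Barausse}. Gupta et al.\ \cite{Gupta} treated the surviving Einstein-aether theories, both numerically and through a series in the compactness for the Tolman VII density profile. They obtained the current limit $|\alpha_1|<2.4\times10^{-5}$ (95\% CL) on the preferred-frame parameter $\alpha_1$. A recent analysis of PSR J1738+0333 gives a somewhat weaker limit \cite{Vaglio}.

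These limits assume a stellar model. Nothing in their derivation guarantees that $\sigma$ cannot be anomalously small for some other equation of state, or resonantly large for some couplings. Moreover, to my knowledge, $\sigma'$ has not been computed for any star. In this note I exclude both possibilities for $\sigma$ and compute $\sigma'$. Background material can be found in the review \cite{BlasLim}.

\section{Lorentz violating gravity and its allowed couplings}\label{sec:theory}

I use the signature $(-+++)$ and $G=c=1$. The aether $u^\mu$ is a unit time-like field that does not couple directly to matter. The squares of its expansion $\theta$, shear, twist $\omega_{\mu\nu}$ and acceleration $a_\mu$ enter the action with couplings $c_\theta$, $c_\sigma$, $c_\omega$ and $c_a$ \cite{Jacobson}. The speed of gravitational waves requires $|c_\sigma|\lesssim10^{-15}$ \cite{GW}, so I set $c_\sigma=0$. Then
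\begin{equation}\label{eq:action}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big({}^{(4)}\!R+c_a\mathcal L\big)+S_{\rm m},\qquad
\mathcal L=a_\mu a^\mu-\frac{\theta^2}{x}-\frac{2\,\omega_{\mu\nu}\omega^{\mu\nu}}{y},
\end{equation}
with $x=3c_a/c_\theta$ and $y=2c_a/c_\omega$. For small couplings, $x^{-1/2}$ and $y^{-1/2}$ are the speeds of the scalar and vector modes. Stability and the absence of Cherenkov losses \cite{EMS} require
\begin{equation}\label{eq:range}
c_a>0,\qquad 0\le x\le1,\qquad 0\le y\le 1 .
\end{equation}
The khronometric theory is the edge $y=0$ \cite{Jacobson}. The weak-field preferred-frame parameters are $\alpha_1=-4c_a$ and $\alpha_2\simeq-c_a(1-x)/2$ \cite{FJ}, and Solar System tests give $|\alpha_1|\lesssim10^{-4}$.

I therefore expand in $c_a$ at fixed $x$ and $y$. \emph{All statements about sensitivities below refer to first order in this expansion.} It does not require $c_\theta$ or $c_\omega$ to be small. Indeed, $-\theta^2/x$ can be replaced by $x\Theta^2-2\Theta\theta$ with an auxiliary field $\Theta$, and similarly for the twist. The aether action is then $c_a$ times an expression that is regular on the whole square \eqref{eq:range}. At $x=0$ or $y=0$ the auxiliary fields become Lagrange multipliers. At leading order the metric solves the equations of general relativity, and the aether makes $\int\sqrt{-g}\,\mathcal L$ stationary in that metric. This decoupling limit was used for moving black holes in \cite{KS,KKS}.

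\section{A star moving through the aether}

\subsection{The star}

Consider a regular, static, spherical perfect-fluid star of mass $M$, radius $R$ and compactness $C=M/R$. Its metric is
\begin{equation}
ds^2=-N^2dt^2+e^{-2}dr^2+r^2(d\vartheta^2+\sin^2\!\vartheta\,d\phi^2),\qquad e\equiv\sqrt{1-2m(r)/r},
\end{equation}
with $N\to1$ at infinity. I assume that
\begin{itemize}
\item[(i)] the energy density $\rho$ and the pressure $p$ are non-negative;
\item[(ii)] there is no light ring, that is, $3m/r+4\pi r^2p<1$ everywhere;
\item[(iii)] the mean density $3m/4\pi r^3$ does not increase outwards.
\end{itemize}
No relation between $p$ and $\rho$ is imposed, and $\rho$ may jump, as it does at a phase transition. Condition (ii) implies $C<1/3$.

A dot will denote $d/d\ell\equiv re\,d/dr$. Define
\begin{equation}
k\equiv\dot N/N,\qquad \kappa\equiv4\pi r^2(\rho+p),\qquad m_T\equiv Nrk .
\end{equation}
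The equations of stellar structure read
\begin{equation}\label{eq:tov}
ek=\frac mr+4\pi r^2p,\quad \dot e=\frac mr-4\pi r^2\rho,\quad
\dot k=4\pi r^2(\rho+3p)-k^2-ek,\quad \dot p=-(\rho+p)k .
\end{equation}
The Tolman mass $m_T$ obeys $\dot m_T=4\pi(\rho+3p)Nr^3$. It grows from $0$ at the centre to $M$ at the surface. Outside the star $e=N$ and $k=(1-N^2)/2N$. Condition (ii) is equivalent to $k<e$.

\subsection{The aether}

In the frame of the star the aether is stationary. Let $\bv$ be its spatial part, which tends to a constant $\bw$ at infinity, so that $\gamma^2=1+w^2$. With $D$ the spatial covariant derivative, define
\begin{equation}
\begin{gathered}
f=\bv^2,\qquad \Gamma=\sqrt{1+f},\qquad \bA=D\ln N,\\
\bb={\rm curl}\,\bv+\bv\times\bA,\qquad \bY=\tfrac12Df-\bv\times\bb .
\end{gathered}
\end{equation}
By symmetry $\bv$ lies in the meridional planes about $\bw$. Thus $\bb$ is azimuthal and $\bv\cdot\bb=0$.

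The two-form $du$ has electric part $\mathbf E=\Gamma\bA+D\Gamma$ and magnetic part $\mathbf H={\rm curl}\,\bv$. The acceleration and the twist are its electric and magnetic parts in the frame of $u^\mu$, so
\[
a_\mu a^\mu=|\Gamma\mathbf E-\bv\times\mathbf H|^2-(\bv\cdot\mathbf E)^2,\qquad
2\omega_{\mu\nu}\omega^{\mu\nu}=|\Gamma\mathbf H+\bv\times\mathbf E|^2 .
\]
Using $\Gamma\mathbf E-\bv\times\mathbf H=\bA+(\bA\cdot\bv)\bv+\bY$, one finds the exact expression
\begin{equation}\label{eq:L}
\mathcal L=|\bA+\bY|^2+(\bA\cdot\bv)^2-\frac{(\bv\cdot\bY)^2}{\Gamma^2}
-\frac{[D\cdot(N\bv)]^2}{xN^2}-\frac{|\Gamma\bb+\bv\times D\Gamma|^2}{y}.
\end{equation}
It is even in $\bv$.

\subsection{Matching to a point particle}

Let $\mathcal A(\bw)=(c_a/16\pi)\int N\mathcal L\,d{\rm vol}$ be evaluated on the solution, where $d{\rm vol}$ is the proper spatial volume element. When $\bw$ changes, only a surface term survives:
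\begin{equation}\label{eq:flux}
\frac{\partial\mathcal A}{\partial w_j}=\oint_\infty\Pi^{ij}dS_i,\qquad
\Pi^{ij}\equiv\frac{c_a}{16\pi}\frac{\partial\mathcal L}{\partial(D_iv_j)} .
\end{equation}
This flux depends only on the leading far fields, which the particle \eqref{eq:mass} must reproduce. Now $\mathcal L$ is quadratic in the first derivatives of the aether and of the metric. Hence the aether equation of the particle, linearized about flat space and constant $\bw$, is $\partial_i\Pi^{ij}=-(\partial\tilde m/\partial w_j)\,\delta^3(\mathbf r)$. Gauss's theorem and \eqref{eq:flux} give
\begin{equation}\label{eq:match}
\tilde m(\gamma)-M=-\left[\mathcal A(\bw)-\mathcal A(0)\right].
\end{equation}
This is the analogue of the relation between scalar charge and energy in scalar-tensor gravity \cite{DEF}. Comparison with \eqref{eq:mass} yields
\begin{equation}\label{eq:Aexp}
\mathcal A(\bw)-\mathcal A(0)=\tfrac12M\sigma w^2-\tfrac18M(\sigma+\sigma')w^4+O(w^6).
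\end{equation}

\section{Strongly gravitating objects: the first sensitivity}

The main result is the following. \emph{For every star obeying (i)--(iii) and all couplings \eqref{eq:range}, the aether perturbation linear in $w$ exists and is unique, $\sigma/c_a$ is non-decreasing in $x$ and in $y$, and}
\begin{equation}\label{eq:main}
c_a\,F(C)\le\sigma<c_a ,
\end{equation}
\emph{where, with $\nu\equiv\sqrt{1-2C}$,}
\begin{equation}\label{eq:F}
F(C)=\frac12+\frac{C(1-C)}6
-\frac15\left(\frac{3\nu-1}2\right)^{2/3}\left(\frac{1+\nu}2\right)^{8}
-\frac3{10}\,\nu^{2/3}\left(\frac{1+\nu}2\right)^{16/3}.
\end{equation}
The function $F$ vanishes at $C=0$ and is increasing, as can be seen term by term. For example, $F(0.10)\simeq0.191$, $F(0.15)\simeq0.268$ and $F(0.20)\simeq0.335$.

The proof has three steps. I first show that $\sigma$ is the maximum of a concave functional. I then estimate the aether profile at $x=y=0$, where this maximum is smallest. Finally, I compare the star with a homogeneous one.

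\subsection{A maximum principle and the upper bound}\label{sec:max}

At linear order in $w$ the aether is a dipole,
\begin{equation}\label{eq:dipole}
\bv=w\left[P(r)\cos\vartheta\,\mathbf e_r-T(r)\sin\vartheta\,\mathbf e_\vartheta\right],\qquad P,T\to1\ \text{ as } r\to\infty .
\end{equation}
Then $\theta=wD_1\cos\vartheta/r$ and $\bb=-wD_2\sin\vartheta\,\mathbf e_\phi/r$, where
\begin{equation}
D_1=\dot P+(2e+k)P-2T,\qquad D_2=\dot T+(e-k)T-P .
\end{equation}
Put $V=P^2+2T^2$. Integrating the quadratic part of \eqref{eq:L} over angles and using \eqref{eq:Aexp}, we find that $6M\sigma/c_a$ is the stationary value of
\begin{equation}\label{eq:J}
J_{x,y}=\int_{-\infty}^\infty d\ell\,Nr\left[k\dot V+k^2P^2-4kTD_2-\frac{D_1^2}x-\frac{2D_2^2}y\right].
\end{equation}
At $x=0$ the term $D_1^2/x$ is replaced by the constraint $D_1=0$, and likewise for $D_2$ at $y=0$.

The admissible profiles tend to $1$ at infinity and have finite
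\begin{equation}\label{eq:norm}
\int d\ell\,Nr\,(\dot P^2+2\dot T^2).
\end{equation}
This encodes the usual boundary conditions. At either end the dipole solutions behave as $r^2$, $r^0$, $r^{-1}$ or $r^{-3}$, and \eqref{eq:norm} removes the first at infinity and the last two at the centre. Since $N$ and $e$ lie between positive constants, Hardy's inequality shows that \eqref{eq:norm} controls $\int dr\,[(P-1)^2+(T-1)^2]$. Its finiteness also implies that $r(P-1)^2$ and $r(T-1)^2$ vanish at both ends.

Consider first $x=y=1$, and define
\begin{align}
W&=-2e(P-T)^2+4(1-e)PT+2kT^2,\\
Q&=(1+e^2)(P^2+T^2)-4ePT-k^2T^2+\kappa(P^2+2T^2).
\end{align}
Equations \eqref{eq:tov} give $ek-\dot e=\kappa$ and $\dot k-\dot e=2\kappa-k^2-(1-e^2)$. With these relations, expanding both sides shows that
\begin{equation}\label{eq:identity}
k\dot V+k^2P^2-4kTD_2-D_1^2-2D_2^2=\dot W+(e+k)W-\dot P^2-2\dot T^2-2Q .
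\end{equation}
This is a radial form of the Weitzenb\"ock identity. After multiplication by $Nr$, the terms in $W$ become the derivative of $NrW$. That quantity vanishes at the centre and tends to $6M$ at infinity. Therefore, for general couplings,
\begin{equation}\label{eq:Jpos}
J_{x,y}=6M-\int d\ell\,Nr\left[\dot P^2+2\dot T^2+2Q+\Big(\frac1x-1\Big)D_1^2+2\Big(\frac1y-1\Big)D_2^2\right].
\end{equation}

The last two terms in the bracket are non-negative by the Cherenkov conditions \eqref{eq:range}. The absence of a light ring does the same for $Q$. To see this, write
\[
Q=(1+e^2)\left(P-\frac{2eT}{1+e^2}\right)^2+\kappa P^2+qT^2,\qquad
q=\frac{(1-e^2)^2}{1+e^2}+2\kappa-k^2 ,
\]
and let $k_0=(1-e^2)/2e$. By (i), $\kappa\ge4\pi r^2p=e(k-k_0)\ge0$. By (ii), $k_0\le k<e$, and so $3e^2>1$. It follows that
\begin{equation}
q\ge\frac{(1-e^2)^2(3e^2-1)}{4e^2(1+e^2)}+(k-k_0)(2e-k-k_0)\ge0 .
\end{equation}

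Thus $-J_{x,y}$ is a continuous quadratic functional of $(P-1,T-1)$ whose quadratic part is at least \eqref{eq:norm}. By the Lax--Milgram theorem, $J_{x,y}$ has exactly one stationary point, and it is the maximum. The same holds on the closed affine subspaces defined by the constraints at $x=0$ or $y=0$. These are non-empty, because they contain the profile constructed in Sec.~\ref{sec:maximal}. Hence
\begin{equation}\label{eq:max}
\sigma=\frac{c_a}{6M}\max_{P,T}J_{x,y}.
\end{equation}
Monotonicity in $x$ and $y$ follows from \eqref{eq:Jpos}. The integral there could vanish only for $P=T=1$, but then $Q\ge\kappa$, which is not identically zero. This proves $\sigma<c_a$.

\subsection{The aether without expansion or twist}\label{sec:maximal}

By monotonicity $\sigma\ge\sigma_0$, the value at $x=y=0$. In that case $D_1=D_2=0$, and the aether is normal to a boosted maximal foliation of the star. Take the solution of these two equations that is regular at the centre, where $P=T$. The ratio $\eta=P/T$ obeys
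\begin{equation}\label{eq:riccati}
\dot\eta=2-\eta^2-z\eta,\qquad z\equiv e+2k=\frac{1+8\pi r^2p}{e}\ge1 .
\end{equation}
It stays positive, since $\dot\eta=2$ at $\eta=0$. From \eqref{eq:tov} and (i),
\begin{equation}\label{eq:zdot}
\dot z=\tfrac12(1-z^2)+4\pi r^2(\rho+6p)\ge\tfrac12(1-z^2).
\end{equation}
The function $\eta_-=4z/(3z^2+1)$ decreases with $z$ for $z\ge1$, so \eqref{eq:zdot} gives
\[
\dot\eta_-\le\frac{2(3z^2-1)(z^2-1)}{(3z^2+1)^2}=2-\eta_-^2-z\eta_- .
\]
Thus $\eta_-$ is a subsolution of \eqref{eq:riccati}. The constant $1$ is a supersolution. Each of the differences $X=\eta-\eta_-$ and $X=1-\eta$ therefore satisfies $\dot X\ge-\lambda X$ for some positive function $\lambda$, and tends to zero at the centre. If $X$ were negative somewhere, it would become more negative towards the centre, which is impossible. So
\begin{equation}\label{eq:eta}
\frac{4z}{3z^2+1}\le\eta\le1 .
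\end{equation}
In particular $\dot T/T=\eta+k-e=O(1/r)$ at large $r$, and the same holds for $\dot P/P$. The solution can therefore be normalized to $P,T\to1$, and it is admissible.

We need two consequences of \eqref{eq:eta}. First, $D_1=D_2=0$ gives
\[
\dot V=8PT-4e(P^2+T^2)+k(4T^2-2P^2),
\]
from which
\[
3\dot V-\left[2k+8(1-e)\right]V=4T^2(1-\eta)\left[(z+2)\eta+z-4\right].
\]
By \eqref{eq:eta} the last bracket is at least $(z-1)(3z^2-5z+4)/(3z^2+1)\ge0$. Integrating inwards from infinity, where $V=3$, we obtain
\begin{equation}\label{eq:V}
\frac V3\le N^{2/3}\exp\left[-\frac83\int_\ell^\infty(1-e)\,d\ell\right].
\end{equation}
Second, outside the star $z=1/N$, so $\eta\ge4N/(3+N^2)$. Then $\dot P/P=2/\eta-2N-k\le2k$, which gives $P\ge N^2$ there.

Now evaluate \eqref{eq:J} and integrate its first term by parts:
\begin{equation}\label{eq:sigma0}
\frac{\sigma_0}{c_a}=\frac1{6M}\int m_T\,(\dot V+kP^2)\,d\ell
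=\frac12-\frac1{6M}\int V\,dm_T+\frac1{6M}\int m_TP^2\,\frac{dN}N .
\end{equation}
In the last integral the interior contribution is non-negative. The exterior one is at least $M\int_\nu^1N^3dN=MC(1-C)$. Hence
\begin{equation}\label{eq:step2}
\frac{\sigma_0}{c_a}\ge\frac12+\frac{C(1-C)}6-\frac12\int\frac V3\,\frac{dm_T}M .
\end{equation}

\subsection{Comparison with a homogeneous star}

It remains to bound the right-hand side of \eqref{eq:V} in terms of $C$. The argument is in the spirit of Buchdahl's \cite{Buchdahl}, except that stars are compared at equal Tolman mass rather than at equal radius. Let $\xi=(m_T/M)^{1/3}$.

Condition (iii) says that $4\pi r^3\rho\le3m$. Then $\dot m_T/m_T=4\pi r^2(\rho+3p)/k\le3e$. Since $\dot r=er$, and $\xi=1$ at $r=R$,
\begin{equation}\label{eq:xi}
\dot\xi\le e\xi,\qquad r\le R\xi\quad\text{inside the star}.
\end{equation}

We also have $m_T\le m$. To prove it at a radius $r_0<R$, put $\beta=4\pi r_0^3/m(r_0)$ and $Z=(N/e)(1+\beta p)$. By \eqref{eq:tov} and (iii),
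\[
\dot Z=\frac N{e^2}(\rho+p)\left(4\pi r^2-\frac{\beta m}r\right)\ge0\qquad\text{for } r\ge r_0 .
\]
So $m_T(r_0)/m(r_0)=Z(r_0)\le Z(R)=1$.

Combining this with \eqref{eq:xi} gives $m/r\ge m_T/r\ge C\xi^2$. Consequently
\[
e\le\hat e\equiv\sqrt{1-2C\xi^2},\qquad d\ell\ge\frac{d\xi}{\hat e\,\xi},
\]
and, moving outwards inside the star,
\begin{equation}
dN=\frac{m_T}r\,d\ell\ge-\frac12\,d\hat e,\qquad (1-e)\,d\ell\ge-d\ln(1+\hat e).
\end{equation}
Integrate both inequalities out to the surface, where $N=\hat e=\nu$. The exterior contributes $\int(1-e)\,d\ell=2\ln[2/(1+\nu)]$. Equation \eqref{eq:V} then becomes
\begin{equation}\label{eq:Phi}
\frac V3\le\Phi(\hat e)\equiv\left(\frac{3\nu-\hat e}2\right)^{2/3}\left(\frac{1+\nu}{1+\hat e}\right)^{8/3}\left(\frac{1+\nu}2\right)^{16/3}.
\end{equation}

The function $\Phi$ is decreasing on $[\nu,1]$. It is also convex there, because
\[
\frac{9(1+\hat e)^2}{\Phi}\frac{d^2\Phi}{d\hat e^2}=88+32\tau-2\tau^2,\qquad
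0<\tau\equiv\frac{1+\hat e}{3\nu-\hat e}<\frac2{\sqrt3-1}<3 .
\]
As $\hat e$ is concave in $\xi^2$, it follows that $\Phi$ is convex in $\xi^2$, and so $\Phi\le(1-\xi^2)\Phi(1)+\xi^2\Phi(\nu)$. The mean of $\xi^2$ with weight $dm_T/M=3\xi^2d\xi$ is $3/5$. The integral in \eqref{eq:step2} is thus at most $\frac25\Phi(1)+\frac35\Phi(\nu)$. This gives \eqref{eq:F} and completes the proof of \eqref{eq:main}.

Condition (iii) was used only in this subsection. Without it, \eqref{eq:V} still gives $V/3\le\Phi(\nu)$ inside the star. The bound then holds with $F$ replaced by $\frac12+\frac16C(1-C)-\frac12\Phi(\nu)$, which is $0.239$ at $C=0.15$.

\subsection{Comparison with earlier results}

Let $\epsilon=m/r$, $U=\int_r^\infty\epsilon\,dr/r$ and $\delta=r^{-3}\int_0^rmr\,dr$. To first order in the compactness, the profile of Sec.~\ref{sec:maximal} is $\eta=1-\delta$, $T=1-\frac53U+\frac13\delta$. Then \eqref{eq:sigma0} gives
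\begin{equation}\label{eq:PN}
\frac{\sigma_0}{c_a}=\frac1{6M}\int_0^\infty\! dr\left[11\epsilon^2+56\pi r^2p\,\epsilon+29\epsilon^3-\frac{143}3U\epsilon^2+\frac43\epsilon^2\delta-4\epsilon\delta^2\right]+O(C^3).
\end{equation}
The first term is $11|\Omega|/3M$, where $\Omega$ is the Newtonian binding energy. This is Foster's result at $x=0$.

For the Tolman VII profile, $\rho\propto1-r^2/R^2$, the integrals are elementary and give $\frac{55}{21}C-3.711\,C^2$. The coefficient of $C^2$ agrees with the small-coupling limit, at $\alpha_2=\alpha_1/8$, of the series in \cite{Gupta}. That series was derived by a different method, from the coupled equations for the metric and the aether.

For a homogeneous star \eqref{eq:PN} gives $\frac{11}5C-2.483\,C^2$, whereas $F=\frac{13}6C-\frac{161}{60}C^2+O(C^3)$. At small compactness the lower bound in \eqref{eq:main} can therefore be raised by at most a factor $66/65$.

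\section{Strongly gravitating objects: the second sensitivity}

\subsection{Arbitrary compactness}

Reading $\sigma'$ from the far field requires a solution beyond linear order in the velocity \cite{Yagi}. Equation \eqref{eq:Aexp} avoids this. Since \eqref{eq:L} is even in $\bv$, the solution has the expansion $\bv=w\bv_1+w^3\bv_3+\dots$, with $\bv_3\to0$ at infinity. At order $w^4$, the field $\bv_3$ enters $\mathcal A$ only through the first variation of the quadratic action about $\bv_1$, which vanishes. What remains is the quartic part of \eqref{eq:L},
\[
\bY^2-\frac1y\left[f\bb^2+\bb\cdot(\bv\times Df)\right],\qquad
\bY^2=\tfrac14|Df|^2+f\bb^2+\bb\cdot(\bv\times Df).
\]
Therefore
\begin{equation}\label{eq:sigmap}
\sigma'=-\sigma-\frac{c_a}{2\pi M}\int N\left\{\frac14|Df|^2-\Big(\frac1y-1\Big)\left[f\bb^2+\bb\cdot(\bv\times Df)\right]\right\}d{\rm vol}.
\end{equation}
The integrand is evaluated on \eqref{eq:dipole} with $w=1$, using the same profile that determines $\sigma$. No further differential equation has to be solved. In the khronometric case $\bb\to0$, and $\bb/y$ is replaced by the multiplier of that constraint. For $y=1$, Eq.~\eqref{eq:sigmap} shows that $\sigma'<-\sigma$ at any compactness.

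\subsection{Weak fields}

At leading order in the binding energy the whole function $\tilde m(\gamma)$ can be found. Work in the asymptotic rest frame of the aether, to first order in the Newtonian potential $U$. The Raychaudhuri identity reads
\begin{equation}\label{eq:ray}
\nabla\cdot\mathbf a-\partial_t\theta=R_{\mu\nu}u^\mu u^\nu=4\pi\rho\,(2\gamma^2-1)\equiv\mathcal S .
\end{equation}
The curl of $\mathbf a$ is tied to the time derivative of the twist by an identity without a source. The transverse part of $\mathcal L$ is thus stationary when both vanish. For a Fourier mode of frequency $\varpi$ and wave number $K$, the longitudinal part is $|a_L|^2-|\theta|^2/x$. Its stationary value subject to \eqref{eq:ray} is $|\mathcal S|^2/(K^2-x\varpi^2)$.

A mode that is static in the frame of the star, with wave vector $\mathbf q$, has $\varpi^2=(\bw\cdot\mathbf q)^2$ and $K^2=\mathbf q^2+\varpi^2$. Hence
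\[
\mathcal A=\pi c_a(2\gamma^2-1)^2\int\frac{d^3q}{(2\pi)^3}\,\frac{|\rho_{\mathbf q}|^2}{\mathbf q^2+(1-x)(\bw\cdot\mathbf q)^2}.
\]
For a spherical body the angular integral factorizes, and \eqref{eq:match} gives
\begin{equation}\label{eq:mgamma}
\tilde m(\gamma)=M-\frac{c_a|\Omega|}2\left[(2\gamma^2-1)^2\,\frac{\arctan\zeta}\zeta-1\right],\qquad
\zeta^2=(1-x)(\gamma^2-1).
\end{equation}
Expanding about $\gamma=1$, we obtain
\begin{equation}\label{eq:weak}
\sigma=\frac{c_a|\Omega|}M\left[4-\frac{1-x}3\right],\qquad
\sigma'=-\frac{c_a|\Omega|}M\left[20-\frac{17}3(1-x)+\frac45(1-x)^2\right].
\end{equation}
The first expression is Foster's $\sigma=(\alpha_1-\frac23\alpha_2)\Omega/M$ \cite{Foster}. The second shows that $\sigma'/\sigma$ runs from $-227/55$ at $x=0$ to $-5$ at $x=1$, where $\alpha_2=0$. The second sensitivity is thus of the same order in the binding energy as the first, and several times larger in magnitude.

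As a check, at first order in $U$ the linear profile has $\bb=0$ and $\theta=x\,\bA\cdot\bv$. For $w=1$ this gives $f_{\mathbf q}=-2\left[2-(1-x)(\bw\cdot\mathbf q)^2/\mathbf q^2\right]U_{\mathbf q}$. Inserting it in \eqref{eq:sigmap} reproduces \eqref{eq:weak}.

\section{Pulsar constraints}

\subsection{Conservative dynamics}

At Newtonian order two bodies attract with the constant $G_N/[(1+\sigma_A)(1+\sigma_B)]$ \cite{Foster,Gupta}. In the triple system PSR J0337+1715 the sensitivities of the two white dwarfs are negligible. The parameter measuring the violation of the strong equivalence principle is then $\Delta=-\sigma$, where $\sigma$ refers to the pulsar. Equation \eqref{eq:main} predicts that $\Delta$ is negative and that
\begin{equation}\label{eq:limit}
|\alpha_1|=4c_a\le\frac{4|\Delta|}{F(C)} .
\end{equation}

The pulsar has $M\simeq1.44\,M_\odot$ \cite{Ransom}. I take $R\le14$ km, which is conservative in view of the limit of $13.6$ km found at $1.4\,M_\odot$ from GW170817 \cite{Annala}. Then $C>0.15$ and $F>0.268$.

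Voisin et al.\ \cite{Voisin} find, at 95\% CL, $|\Delta|<1.5\times10^{-6}$ if a low-frequency signal in the timing data is due to a planet, and $|\Delta|<2.3\times10^{-6}$ if it is red noise. The corresponding limits are
\begin{equation}\label{eq:numbers}
\begin{aligned}
c_a&<5.6\times10^{-6}, & |\alpha_1|&<2.3\times10^{-5} &&\text{(planet)},\\
c_a&<8.6\times10^{-6}, & |\alpha_1|&<3.5\times10^{-5} &&\text{(red noise)}.
\end{aligned}
\end{equation}
These numbers are of the same size as the limit of \cite{Gupta}, and I do not claim a significant numerical gain. The improvement is in their scope. They hold for every interior obeying (i)--(iii) and separately at each point of \eqref{eq:range}, including the khronometric theory. They need no prior on $c_\theta$ or $c_\omega$, and no Solar System bound on $\alpha_2$. As in \cite{Gupta}, I neglect the rotation of the pulsar and use a published $\Delta$, without refitting the arrival times with the LV terms of PN order.

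\subsection{Dissipative effects}

The upper bound in \eqref{eq:main} limits the dipole radiation. Consider a circular binary with relative velocity $v_{\rm orb}$ and a slowly moving centre of mass. The flux formula of \cite{Foster,Yagi}, as given in Eqs.~(30) and (35) of \cite{Gupta}, yields at leading order
\begin{equation}\label{eq:dip}
\frac{\text{dipole flux}}{\text{quadrupole flux}}
=\frac5{48}\left(x^{3/2}+2y^{3/2}\right)\frac{(\sigma_A-\sigma_B)^2}{c_a\,v_{\rm orb}^2}
<\frac{5\,c_a}{16\,v_{\rm orb}^2}.
\end{equation}
With \eqref{eq:numbers}, this is below $3\times10^{-6}/v_{\rm orb}^2$ for any two stars obeying (i)--(iii). Neither the equation of state nor the values of $c_\theta$ and $c_\omega$ can compensate for the smallness of $c_a$. A direct calculation of the radiation reaction gave a different dipole coefficient \cite{TW}; see the discussion in \cite{Vaglio}. That discrepancy concerns \eqref{eq:dip}, but not \eqref{eq:main} or \eqref{eq:numbers}.

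\section{Conclusion}

In the LV theories that remain viable, the sensitivity of a star is the maximum of a concave functional. Concavity follows from two physical conditions: the aether modes are not slower than light, and the star has no light ring. As a result, the sensitivity of such a star with $C\ge0.15$ and non-increasing mean density lies between $0.268\,c_a$ and $c_a$, whatever it is made of. The pulsar limit on $\alpha_1$ thereby becomes independent of the equation of state.

The same aether profile determines $\sigma'$ through \eqref{eq:sigmap}. This supplies the remaining coefficient in the first PN dynamics of non-spinning stars. The weak-field result \eqref{eq:weak} shows that it cannot be assumed small compared with $\sigma$. Rotating stars and stars with light rings are not covered by these results.

\end{document}
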